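\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof of the Lemma.\ }}
\newcommand{\done}{\hfill$\blacksquare$\bigskip}
\title{Longer Arithmetic Progressions in Critical Sets of Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Suppose that $S\subseteq{\mathbb Z}/p{\mathbb Z}$ has as few three-term
arithmetic progressions as is possible for a set of at least $dp$ elements.
Croot proved that, for fixed $d$, such a set contains a progression of length
$(\log p)^{1/4+o(1)}$. We raise the exponent from $1/4$ to $2$. The result holds
for every density, and uniformly for $d\geq\exp(-(\log\log p)^{1/13})$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. Following Croot \cite{croot}, we call
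$S\subseteq{\mathbb Z}/p{\mathbb Z}$ {\it critical for the density $d$} if it
minimizes the number of pairs $(x,r)$ with $x-r,x,x+r\in S$, subject to
$|S|\geq dp$. Pairs with $r=0$ are counted. We prove the following.

\begin{theorem}\label{main}
For every $\eps>0$ there is an $R_0$ such that the following holds for all primes
$p$ with $\log p\geq R_0$. If $\exp(-(\log\log p)^{1/13})\leq d\leq1$, then every
critical set for the density $d$ contains an arithmetic progression of length at
least $(\log p)^{2-\eps}$.

More generally, suppose that $R_0\leq R\leq\log p$ and
$\exp(-(\log R)^{1/13})\leq d\leq1$. Then for every critical set $S$ for the
density $d$ there is an arithmetic progression $N$ with
$$
|N|\ \geq\ \max(R^2,\,p^{1/R})\qquad\mbox{and}\qquad
|S\cap N|\ \geq\ |N|\left(1-R^{-2+\eps}\right).
$$
\end{theorem}

The closest earlier result is the main theorem of \cite{croot}. For fixed $d$ it
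gives a progression of length $(\log p)^{1/4+o(1)}$ inside $S$. It also gives a
progression, as long as any fixed power of $\log p$, of which $S$ misses a
proportion at most $(\log p)^{-1/4+o(1)}$. Theorem \ref{main} replaces $1/4$ by
$2$ in both statements. Croot suggested that densities down to $1/\log\log p$
might be accessible, and our range includes these.

The exponent $1$ is a natural dividing line. A random set of fixed density $d<1$
has, with high probability, no progression longer than $O_d(\log p)$. So no
quantitative form of Szemer\'edi's theorem can give Theorem \ref{main}, and at
every such density critical sets have much longer progressions than random sets.

There are two other relevant structure theorems. Croot \cite{croot2} showed that
minimizers are close to level sets of convolutions and, up to an error
$O(p(\log\log p)^{-2/3})$, close to sumsets. Green and Sisask \cite{gs}
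determined the critical sets when $d>1-c$, for a small absolute constant $c$. They
are complements of unions of two progressions, and in that range their result is
much stronger than ours.
\bigskip

\noindent{\bf Comments:} Let $F(x)$ be the normalized number of progressions
through $x$ whose other two terms lie in $S$. A critical set is essentially a level
set $\{F<\lambda\}$, as in \cite{croot2}. The hard case is when $F$ is almost
constant on $S$, and we use minimality twice in that case. First we show that on
most translates of a Bohr set of rank about $k$, the function $F$ is almost a
constant plus a function whose Fourier coefficients have absolute sum at most about
$1/k$. A random Riesz product then lets us avoid the points where $F-\lambda$ is
much larger than $1/k^2$. Second, we show that the remaining points outside $S$
have density at most about $1/k^2$ near a positive proportion of $S$.

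Several ingredients are borrowed. Comparing $S$ with sets built from random affine
images is Croot's idea \cite{croot}, and the first assertion of Lemma \ref{flat} is
a form of \cite[Proposition 1]{croot2}. Lemma \ref{sampling} is a variant of the
theorem of Croot and Sisask \cite{cs}, combined with Chang's theorem in the manner
of Sanders \cite{sanders}. Estimates of this kind that depend on the size of the
convolution appear in \cite{cs} and \cite{bs}. Random choices of Fourier terms were
used to find progressions by Croot, \L aba and Sisask \cite{cls}, and Lemma
\ref{riesz} is also in the spirit of Green \cite{green}.

We have no reason to think that the exponent $2$ is optimal. One would like a
progression of length $p^{c(d)}$, or even $c(d)p$, for every $d$. This is not
proved here.

\section{Proof of Theorem \ref{main}}

The first statement follows from the second, with $R=\log p$ and a smaller $\eps$,
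by taking the longest run of terms of $N$ that lie in $S$. For the second, fix
$0<\eps<1/10$ and put
$$
k=\lfloor R^{1/(1+2\eps)}\rfloor,\qquad L=\lceil p^{1/k^{1+\eps}}\rceil .
$$
Then $L\geq p^{1/R}$, and $L\geq\exp(k^\eps)\geq R^2$ for large $R$. Let $\Delta$
be the least value of $|N\setminus S|/L$ over all progressions $N$ of length $L$.
As $\eps$ is arbitrary, it suffices to prove that
\begin{equation}\label{goal}
\Delta\ \leq\ k^{-2+5\eps+o(1)}
\end{equation}
along any sequence of choices of $(R,p,S)$ with $R\to\infty$. All asymptotic
notation refers to such a sequence. We may and do assume that $\Delta\geq k^{-2}$.
We write $X\lesssim Y$ for $X\leq k^{o(1)}Y$, and call a quantity {\it negligible}
if it is $O(k^{-20})$. Note that $p\geq e^k$.

Let $G={\mathbb Z}/p{\mathbb Z}$. Norms, inner products, convolutions and Fourier
coefficients are defined using averages over $G$. We write $\mu(X)=|X|/p$,
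$\nu_X=1_X/\mu(X)$ and $\|P\|_{\rm A}=\sum_\gamma|\hat P(\gamma)|$. Put
$$
\Lambda(a)=\E_{x,r}\,a(x-r)a(x)a(x+r),
$$
and let $\Lambda(a,b,c)$ be the {\it symmetric} trilinear form with
$\Lambda(a,a,a)=\Lambda(a)$. Then $\Lambda(a,b,c)=\langle a\circ b,c\rangle$, where
\begin{gather*}
a\circ b=\tfrac13\big(M_1(a,b)+M_1(b,a)+M_2(a,b)\big),\\
M_1(a,b)(x)=\E_y\,a(y)b(2y-x),\qquad M_2(a,b)(x)=\E_y\,a(y)b(2x-y).
\end{gather*}
Any two terms of a random progression are independent, so
$|\Lambda(a,b,c)|\leq\|a\|_1\|b\|_1\|c\|_\infty$. We will often use the expansion
\begin{equation}\label{expand}
\Lambda(h+\phi)=\Lambda(h)+3\langle h\circ h,\phi\rangle
+3\Lambda(h,\phi,\phi)+\Lambda(\phi).
\end{equation}
For an interval $J$, counting pairs of endpoints of equal parity gives
$\Lambda(1_J)\geq\mu(J)^2/2$.

The same notation is used on $G^2$, whose points are written $(x,y)$. If $h$ and
$a$ depend only on $x$, while $\psi$ depends only on $y$ and has mean zero, then
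pairwise independence gives
\begin{equation}\label{tensor}
\Lambda(h+a\psi)=\Lambda(h)+\Lambda(a)\Lambda(\psi),\qquad h\circ(a\psi)=0.
\end{equation}

Finally, put
$$
f=1_S,\quad \alpha=\mu(S),\quad \beta=\Lambda(f),\quad F=f\circ f,\quad
\lambda=\min_{x\notin S}F(x).
$$
Kelley and Meka \cite[Theorem 1.2]{km} proved that a subset of $\{1,\dots,n\}$ of
density $\alpha$ has at least $\exp(-O(\log^{12}(2/\alpha)))n^2$ three-term
progressions. Hence $\alpha,\beta\gtrsim1$. This is our only use of the lower bound
on $d$.

The first lemma records what we need from minimality.

\begin{lemma}\label{minimal}
We have $F\leq\lambda+6/p$ on $S$. Also, if $h:G^2\to[0,1]$ and $\E h\geq\alpha$,
then $\Lambda(h)\geq(\E h/\alpha)^3\beta-O(k^{-20})$.
\end{lemma}

\pf Exchanging $x\in S$ for $x'\notin S$ and using (\ref{expand}) gives
$0\leq3(F(x')-F(x))/p+16/p^2$, which proves the first claim.

Next suppose that $\E h=\alpha$. Choose $a,b\in G$ uniformly at random, and then put
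each $x$ into a set $S^*$ independently with probability $h(x,ax+b)$. The map
$x\mapsto ax+b$ sends a non-trivial progression to a uniformly random progression,
so $\Lambda(1_{S^*})$ has expectation $\Lambda(h)+O(1/p)$. The events $x\in S^*$ are
pairwise independent, so the expected distance from $|S^*|$ to $|S|$ is at most
$\sqrt p$. Adding or removing one element changes $\Lambda$ by at most $3/p$.
Therefore $\beta\leq\Lambda(h)+O(p^{-1/2})$. In general, apply this to
$\alpha h/\E h$.\done

A Bohr set of rank $r=|\Gamma|$ and radius $\rho$ is a set
$$
B(\Gamma,\rho)=\{s\in G:\ \|\gamma s/p\|\leq\rho\mbox{ for all }\gamma\in\Gamma\},
$$
where $\|\cdot\|$ is the distance to the nearest integer. We call it
{\it admissible} if $r\lesssim k$ and $\rho\geq k^{-O(1)}$. Admissibility is
preserved by dilation, by intersecting boundedly many sets, and by dividing the
radius by $k^{O(1)}$. By the pigeonhole principle there is an $s\neq0$ with
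$\|\gamma s/p\|\leq2p^{-1/r}\leq L^{-2}$ for all $\gamma\in\Gamma$. So every
admissible Bohr set contains a progression of length $L$.

By Bourgain's regularity lemma for Bohr sets (see \cite[Lemma 4.25]{tv}), there is
a $\rho'\in[\rho/2,\rho]$ such that
$|B(\Gamma,(1+\kappa)\rho')|=(1+O(r|\kappa|))|B(\Gamma,\rho')|$ for
$|\kappa|\leq1/(100r)$. Thus every admissible Bohr set contains an admissible $B$
such that
\begin{equation}\label{regular}
|B+B'|\leq(1+O(k^{-20}))|B|\quad\mbox{for some admissible }B'.
\end{equation}
We call such a $B$ {\it regular}. A function $h$ is {\it smooth} if
$h(x+s)-h(x)$ is negligible, uniformly for $x\in G$ and for $s$ in some admissible
Bohr set. For instance, $f*\nu_B$ is smooth when $B$ is regular.

The next lemma is the source of our long progressions.

\begin{lemma}\label{riesz}
Let $B,B'$ be admissible and let $z\in G$. Suppose that $F=c_0+P+O(k^{-20})$ on
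$z+B+B'$, where $c_0$ is a constant, $P$ is a real function on $G$,
$\|P\|_{\rm A}\leq A$ and $A\geq1/k$. If $\sigma\geq A(\log k)^2/k$ and
$t\leq\lambda+6/p$, then
\begin{multline*}
\Delta\,|\{x\in z+B:\ F(x)\leq t\}|\\
\leq\ 4\,|\{x\in(z+B+B')\setminus S:\ F(x)\leq t+\sigma\}|+k^{-20}|B+B'|.
\end{multline*}
\end{lemma}

\pf Write $P(x)=\sum_\gamma|\hat P(\gamma)|\cos(2\pi\gamma x/p+t_\gamma)$. Let
$\chi$ be the random function that equals the cosine indexed by $\gamma$ with
probability $|\hat P(\gamma)|/A$, and is zero otherwise. Take independent copies
$\chi_1,\dots,\chi_k$ and put $\Pi=\prod_i(1-\chi_i/2)$. The expectation of $\Pi$ is
$$
\omega=\left(1-\frac P{2A}\right)^k .
$$
For each outcome, choose a progression $N$ of length $L$ in the intersection of $B'$
with the Bohr set of radius $k^{-2}$ defined by the chosen frequencies. Then
$\Pi(x)\leq2\Pi(x+s)$ for $s\in N$. At least $\Delta L$ terms of $x+N$ lie outside
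$S$, so
$$
\Delta\,\Pi(x)\ \leq\ \frac2L\sum_{s\in N}\Pi(x+s)(1-f(x+s)).
$$
Summing over $x\in z+B$ and taking expectations, we get
\begin{equation}\label{weighted}
\Delta\sum_{x\in z+B}\omega(x)\ \leq\ 2\sum_{x'\in(z+B+B')\setminus S}\omega(x').
\end{equation}

As a function of $P\in[-A,A]$, the quantity $\log\omega$ has derivative between
$-k/A$ and $-k/(3A)$. Let $x_0$ minimize $\omega$ on $\{x\in z+B:F(x)\leq t\}$,
which we may assume is non-empty. Every $x'$ on the right of (\ref{weighted}) has
$F(x')\geq\lambda\geq F(x_0)-6/p$, and so $\omega(x')\leq2\omega(x_0)$. If
$F(x')>t+\sigma$, then in fact $\omega(x')\leq e^{-(\log k)^2/4}\omega(x_0)$.
Dividing (\ref{weighted}) by $\omega(x_0)$ proves the lemma.\done

Since $\|F\|_{\rm A}\leq\|f\|_2^2\leq1$, we may take $B=B'=G$, $A=1$,
$\sigma=(\log k)^2/k$ and $t=\lambda-2\sigma$. The set on the right is then empty,
so $\mu\{F\leq\lambda-2\sigma\}\leq k^{-18}$. The mean of $F$ on $S$ is
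$\beta/\alpha$, and we conclude that
\begin{equation}\label{lambda}
\lambda-\beta/\alpha\ \lesssim\ 1/k .
\end{equation}

We want to apply Lemma \ref{riesz} again with $A$ close to $1/k$. The key is that a
near-minimizer satisfying an analogue of (\ref{lambda}) is very close to an
indicator function. For $h:G\to[0,1]$ write $w_h=\min(h,1-h)$.

\begin{lemma}\label{flat}
Let $\tau\geq1/k$. Suppose that $h:G\to[0,1]$ has mean $\alpha$, and that
\begin{equation}\label{near}
\Lambda(h)\leq\beta+\tau^2,\qquad
\E\,h\cdot(h\circ h-\beta/\alpha-\tau)_+=O(k^{-20}).
\end{equation}
Then $\Lambda(w_h)\lesssim\tau^2$ and $\E\sqrt{w_h}\lesssim\sqrt\tau$.
\end{lemma}

\pf If $J$ is an interval of density $1/4+o(1)$ and $\psi=\mu(J)-1_J$, then
$\Lambda(\psi)=\mu(J)^3-\Lambda(1_J)\leq-1/64+o(1)$. The function
$h(x)+w_h(x)\psi(y)$ takes values in $[0,1]$. So the first assertion follows from
(\ref{tensor}) and Lemma \ref{minimal}.

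For the second, the points with $w_h\leq\tau$ contribute at most $\sqrt\tau$. Divide
the others into $O(\log k)$ sets $E$, on each of which $\xi<w_h\leq2\xi$ for some
$\xi\leq1/4$, and either $h\leq1/2$ throughout or $h>1/2$ throughout. It suffices to
show that $\xi\mu(E)^2\lesssim\tau$. Suppose instead that, for some fixed $\eta>0$
and arbitrarily large $k$,
\begin{equation}\label{large}
\xi\mu(E)^2\ \geq\ k^{2\eta}\tau .
\end{equation}
Put $v=\nu_E$ and $\theta=k^\eta\tau$, so that $\theta v\leq\xi/2$. Since $h\geq\xi$
on $E$ and $\xi\mu(E)\geq1/k$, (\ref{near}) gives
\begin{equation}\label{cost}
\langle h\circ h,v\rangle\ \leq\ \beta/\alpha+2\tau .
\end{equation}

We first add mass on $E$. We have $h+\theta v\leq1$. Also $\theta v\leq h$, so
$\Lambda(\theta v)\leq\theta^2\Lambda(h,v,v)$. By Lemma \ref{minimal} and
(\ref{expand}),
$$
(1+\theta/\alpha)^3\beta-O(k^{-20})\ \leq\
\beta+\tau^2+3\theta(\beta/\alpha+2\tau)+4\theta^2\Lambda(h,v,v).
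$$
The terms $3\theta\beta/\alpha$ cancel, leaving
\begin{equation}\label{pairs}
4\Lambda(h,v,v)\ \geq\ 3\beta/\alpha^2-O(k^{-\eta})\ \gtrsim\ 1 .
\end{equation}

We next make $h$ oscillate on $E$. Let $J=\{1,\dots,\lfloor\xi p/10\rfloor\}$. We
choose a set $I\subseteq J$ and a sign, and put
$$
\psi=1_I-\mu(I),\qquad h'(x,y)=h(x)\pm\tfrac14\,1_E(x)\psi(y).
$$
If $h>1/2$ on $E$, take $I=J$ and the minus sign. In this case
$\Lambda(\psi)\geq0$. If $h\leq1/2$ on $E$, take the plus sign and choose $I$ as
follows. Let $n=k^{20}$. By Behrend's theorem \cite{behrend} there is a set
$D\subseteq\{1,\dots,n\}$ with no non-trivial three-term progression and
$|D|\geq n\exp(-O(\sqrt{\log n}))$. Let $I$ consist of the integers in $J$ congruent
modulo $2n$ to an element of $D$. The terms of any progression in $I$ are congruent
modulo $2n$, so $\Lambda(\psi)\leq\Lambda(1_I)=O(1/n)$. In both cases, using
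(\ref{tensor}),
$$
\mu(I)\gtrsim\xi,\qquad \E h'=\alpha,\qquad
\Lambda(h')\leq\beta+2\tau^2,\qquad h/2\leq h'\leq1-\theta v .
$$

Let $J'$ be the set of residues that complete two elements of $J$ to a progression,
in any position. Then $J\subseteq J'$ and $\mu(J')\leq5\mu(J)\leq1/8$. Put
$$
u(x,y)=\frac{h(x)1_{J'}(y)}{\alpha\mu(J')},
$$
which has mean $1$. Whichever position $1_{J'}$ occupies, the average over
progressions of the product of $\psi,\psi,1_{J'}$ is $\mu(I)^2(1-\mu(J'))$. By
(\ref{tensor}) it follows that
$$
\langle h'\circ h',u\rangle=\frac{\Lambda(h)}\alpha+g,\qquad
g=\frac{\mu(E)^2\Lambda(h,v,v)\,\mu(I)^2(1-\mu(J'))}{16\alpha\mu(J')},
$$
whereas $\langle h'\circ h',v\rangle=\langle h\circ h,v\rangle$. By (\ref{pairs}) and
(\ref{large}), $g\gtrsim\xi\mu(E)^2\geq k^\eta\theta$.

As $\theta\leq k^{-\eta}\xi$, we have $\theta u\leq h/2$. So $h'+\theta(v-u)$ takes
values in $[0,1]$ and has mean $\alpha$. Apply Lemma \ref{minimal} to this function
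and to $h$. With (\ref{expand}) and (\ref{cost}), this gives
$$
\beta-O(k^{-20})\ \leq\ \beta+2\tau^2+3\theta(3\tau-g)+16\theta^2 .
$$
Thus $g=O(\theta)$, a contradiction.\done

To produce functions satisfying (\ref{near}), we need almost-periodicity for the
square root of a convolution.

\begin{lemma}\label{sampling}
Let $k^{-3}\leq\delta\leq1$, and let $a,b:G\to[0,1]$ satisfy
$\min(\E a,\E b)\leq\delta$. Let $M$ be $M_1(a,b)$ or $M_2(a,b)$. Then there is a
smooth function $\tilde M\geq0$ such that, outside a set of negligible density,
$$
\big|\sqrt M-\sqrt{\tilde M}\big|\ \lesssim\ \sqrt{\delta/k},
\qquad\mbox{and hence}\qquad |M-\tilde M|\ \lesssim\ \delta/\sqrt k .
$$
\end{lemma}

\pf The second bound follows from the first because $M\leq\delta$. After dilating,
we may assume that $M=a*b$ with $\delta_0=\E a\leq\delta$. If $\delta_0\leq k^{-4}$,
take $\tilde M=0$. Otherwise choose $y_1,\dots,y_k$ independently with density
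$a/\delta_0$, and put $M_{\bf y}(x)=(\delta_0/k)\sum_ib(x-y_i)$.

By Hoeffding's inequality \cite[Theorem 1]{hoeffding}, the average of $k$
independent $[0,1]$-valued variables of mean $m$ lies at or beyond $m'$, on the side
away from $m$, with probability at most $e^{-kH(m',m)}$. Here $H$ is the binary
relative entropy, and $H(m',m)\geq(\sqrt{m'}-\sqrt m)^2$. So for each $x$,
$$
{\rm Prob}\left(\big|\sqrt{M_{\bf y}(x)}-\sqrt{M(x)}\big|\geq t\sqrt{\delta_0}\right)
\ \leq\ 2e^{-kt^2}.
$$
Put $q=\log k$ and $\kappa=C\sqrt{q\delta/k}$, with $C$ a large constant. Taking
$q$th moments shows that $\|\sqrt{M_{\bf y}}-\sqrt M\|_q\leq\kappa$ with probability
at least $1/2$. Each tuple has probability at most $(\delta_0p)^{-k}$, so the tuples
with this property have density at least $\delta_0^k/2$ in $G^k$. By averaging,
there are a tuple ${\bf y}$ and a set $T$ with $\mu(T)\geq\delta_0^k/2$ such that
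${\bf y}+(s,\dots,s)$ has the property for every $s\in T$. Consequently
$$
\big\|\sqrt{M(\cdot+s)}-\sqrt M\big\|_q\ \leq\ 2\kappa\qquad(s\in T-T).
$$

Let $\ell=\lceil20\log k\rceil$, let $\nu$ be the $\ell$-fold convolution of
$\nu_T*\nu_{-T}$, and put $\tilde M=M*\nu$. The triangle inequality in $L^2(\nu)$
gives
$$
\big|\sqrt{\tilde M(x)}-\sqrt{M(x)}\big|^2\ \leq\
\E_s\,\nu(s)\big|\sqrt{M(x-s)}-\sqrt{M(x)}\big|^2 .
$$
So $\|\sqrt{\tilde M}-\sqrt M\|_q\leq2\ell\kappa$. By Markov's inequality the
difference is at most $2e^{20}\ell\kappa$ outside a set of density $k^{-20}$.

It remains to check smoothness. By Chang's theorem \cite{chang}, there is a set
$\Gamma$ of size $O(\log(2/\mu(T)))=O(k\log k)$ such that every $\gamma$ with
$|\hat\nu_T(\gamma)|\geq1/2$ is a combination of elements of $\Gamma$ with
coefficients $0,\pm1$. For $s\in B(\Gamma,k^{-22})$ we then have
$$
|\tilde M(x+s)-\tilde M(x)|\ \leq\
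\sum_\gamma|\hat M(\gamma)|\,|\hat\nu_T(\gamma)|^{2\ell}\,
|e^{2\pi i\gamma s/p}-1|\ =\ O(k^{-20}),
$$
since $\|M\|_{\rm A}\leq1$.\done

We now apply the last two lemmas alternately.

\begin{lemma}\label{iterate}
There is an admissible Bohr set $B_0$ such that, for every probability density $\nu$
supported on $B_0$,
$$
\big(\E\sqrt{w_{f*\nu}}\big)^2\ \lesssim\ k^{-1+\eps}.
$$
\end{lemma}

\pf Suppose that $1/k\leq\tau\leq1$, and that there is a smooth $h_0:G\to[0,1]$ for
which $\phi=f-h_0$ satisfies
\begin{equation}\label{hyp}
\|\phi\|_1\lesssim\sqrt\tau,\qquad\Lambda(|\phi|)\lesssim\tau^2 .
\end{equation}
This holds for $\tau=1$ with $h_0=0$. Put $\tau'=\tau^{3/4}k^{-1/4}$. We claim that
for every $s$ in some admissible Bohr set:

(i) for $i=1,2$ we have $|M_i(f,f)(x+s)-M_i(f,f)(x)|\lesssim\tau'$, except for a set
of $x$ of negligible density;

(ii) $|\langle M_2(f,f)(\cdot+s),f\rangle-\beta|\lesssim\tau'^2$.

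Writing $a_s=a(\cdot+s)$, we have
\begin{equation}\label{shift}
M_1(a_s,b_{s'})=M_1(a,b)_{2s-s'},\qquad M_2(a_s,b_{s'})=M_2(a,b)_{(s+s')/2}.
\end{equation}
Expand each $f$ in (i) and (ii) as $h_0+\phi_+-\phi_-$, noting that
$\beta=\langle M_2(f,f),f\rangle$. In any term involving $h_0$, the shift can be
moved onto $h_0$, and so has negligible effect. The other terms involve functions
$M=M_i(\phi_\pm,\phi_\pm)$. Apply Lemma \ref{sampling} to these with
$\delta=\max(\|\phi\|_1,\sqrt\tau)\lesssim\sqrt\tau$. This gives (i), because
$\delta/\sqrt k\lesssim\tau'$. It also gives
$$
|M(x+s)-M(x)|\ \lesssim\ \sqrt{\delta M(x)/k}+\delta/k
$$
outside a set of negligible density. For $i=2$ we have
$\langle M,|\phi|\rangle\leq\Lambda(|\phi|)$, so by the Cauchy--Schwarz inequality
$$
\big\langle|M(\cdot+s)-M|,|\phi|\big\rangle\ \lesssim\
\delta\sqrt{\Lambda(|\phi|)/k}+\delta^2/k\ \lesssim\ \tau^{3/2}k^{-1/2}=\tau'^2 .
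$$
This proves (ii).

Now take a sufficiently narrow admissible Bohr set $B$, and let $h=f*\nu$, where
$\nu$ is a probability density supported on $B$. By (\ref{shift}) and (ii),
$\Lambda(h)-\beta\lesssim\tau'^2$. For $s,s',s''\in B$, (\ref{shift}) and (i) show
that
$$
(f_s\circ f_{s'})(x)\ \leq\ F(x+s'')+k^{o(1)}\tau'
$$
outside a set of negligible density. When $f(x+s'')=1$, the right side is at most
$\beta/\alpha+k^{o(1)}\tau'$, by Lemma \ref{minimal} and (\ref{lambda}). Average
over $s,s',s''$ and use the convexity of $t\mapsto t_+$. We find that $h$ satisfies
(\ref{near}) with parameter $k^{o(1)}\tau'$. So Lemma \ref{flat} gives
\begin{equation}\label{conclusion}
\Lambda(w_h)\lesssim\tau'^2,\qquad\E\sqrt{w_h}\lesssim\sqrt{\tau'} .
\end{equation}

Choose a regular $B_1$ with $B_1+B_1\subseteq B$. Put $h_1=f*\nu_{B_1}$ and
$\phi'=f-h_1*\nu_{B_1}$. The function $h_1*\nu_{B_1}$ is smooth, and
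$$
\|\phi'\|_1=2(\alpha-\E h_1^2)=2\,\E h_1(1-h_1)\leq2\,\E\sqrt{w_{h_1}}
\lesssim\sqrt{\tau'} .
$$
We may also apply (\ref{conclusion}) to $h=(f+h_1*\nu_{B_1})/2$, for which
$w_h=|\phi'|/2$. This gives $\Lambda(|\phi'|)\lesssim\tau'^2$. Thus (\ref{hyp})
holds with $\tau'$ in place of $\tau$.

After $j$ steps the parameter is $k^{-1+(3/4)^j}$. We stop once $(3/4)^j\leq\eps$,
which takes a bounded number of steps, and then (\ref{conclusion}) proves the
lemma.\done

This yields the local Fourier estimate that we wanted.

\begin{lemma}\label{local}
There is an admissible Bohr set $B_2$, and for each $z\in G$ a constant $c_z$ and a
real function $P_z$ on $G$, such that $F=c_z+P_z+O(k^{-20})$ on $z+B_2$ and
$$
\E_z\|P_z\|_{\rm A}\ \lesssim\ k^{-1+\eps}.
$$
\end{lemma}

\pf Take a regular $B_1$ with $B_1+B_1\subseteq B_0$. For $j=1,2$ and $b\in G$ put
$$
D_j=\{js:s\in B_1\},\qquad h_j=f*\nu_{D_j},\qquad
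\phi_{j,b}=\big(f(b+\cdot)-h_j(b)\big)1_{D_j}.
$$
On $D_j$, the function $\phi_{j,b}$ has mean zero and mean square
$h_j(b)(1-h_j(b))\leq w_{h_j}(b)$. By (\ref{regular}) there is an admissible $B_2$
such that, for each $x\in B_2$, all but a negligible proportion of the $y\in B_1$
satisfy $2y-x\in D_2$ and $2x-y\in D_1$. Now
\begin{align*}
M_1(f,f)(z+x)&=\E_b\E_{y\in B_1}\,f(b+y)\,f(2b-z+(2y-x)),\\
M_2(f,f)(z+x)&=\E_b\E_{y\in B_1}\,f(b+y)\,f(2z-b+(2x-y)).
\end{align*}
For $x\in B_2$, write each factor as its local mean plus the corresponding
$\phi_{j,\cdot}$. The cross terms are negligible. So, up to negligible errors and
terms independent of $x$, these two expressions equal
$$
\E_b\E_{y\in B_1}\,\phi_{1,b}(y)\,\phi_{2,2b-z}(2y-x)\quad\mbox{and}\quad
\E_b\E_{y\in B_1}\,\phi_{1,b}(y)\,\phi_{1,2z-b}(2x-y).
$$
Regard these as functions of $x$ on all of $G$. By the Cauchy--Schwarz inequality and
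Parseval's identity, their $\|\cdot\|_{\rm A}$ norms are at most
$$
\E_b\sqrt{w_{h_1}(b)\,w_{h_2}(2b-z)}\quad\mbox{and}\quad
\E_b\sqrt{w_{h_1}(b)\,w_{h_1}(2z-b)} .
$$
Averaging over $z$ and applying Lemma \ref{iterate} completes the proof.\done

Call $z$ {\it good} if $\|P_z\|_{\rm A}\leq k^{-1+3\eps}$. The other $z$ have density
$\lesssim k^{-2\eps}$. From now on put
$$
\sigma=k^{-2+4\eps},\qquad\theta=k^{-2+5\eps},\qquad
H=\{x\notin S:\ F(x)\leq\lambda+2\sigma\}.
$$
Choose $B,B'$ as in (\ref{regular}) with $B+B'\subseteq B_2$. For good $z$, Lemma
\ref{riesz} with $A=k^{-1+3\eps}$ and $t=\lambda-2\sigma$ shows that
$F\leq\lambda-2\sigma$ on a proportion $O(k^{-18})$ of $z+B$. Averaging over all $z$
gives
\begin{equation}\label{constant}
\mu\{F\leq\lambda-2\sigma\}\ \leq\ k^{-\eps}.
\end{equation}
Our last lemma uses this to control the points of $H$.

\begin{lemma}\label{holes}
There are a set $S_0\subseteq S$ with $\mu(S_0)\geq\alpha/20$, a set $Y$ with
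$\mu(Y)\leq2\theta$, and an admissible Bohr set $B_3$, such that
$(S_0+B_3)\cap H\subseteq Y$.
\end{lemma}

\pf If $\mu(H)\leq\theta$, take $S_0=S$ and $Y=H$. Otherwise let $v$ minimize
$$
\Psi(v)=3\Lambda(f,v,v)+\Lambda(v)
$$
subject to $0\leq v\leq1_H$ and $\E v=\theta$. Put $c=\beta/\alpha^2\gtrsim1$. By
(\ref{constant}) and Lemma \ref{minimal}, $\lambda=(1+o(1))\beta/\alpha$. Hence
$\langle F,v\rangle=(1+o(1))c\alpha\theta$.

We obtain a lower bound for $\Psi(v)$ by adding $v$ to $f$ and removing a set rich in
progressions. Let $S'=\{x\in S:F(x)>\lambda-2\sigma\}$, let $J$ be an interval with
$\lfloor\theta p/\mu(S')\rfloor$ elements, and put $u(x,y)=1_{S'}(x)1_J(y)$. Then
$\theta-1/p\leq\E u\leq\theta$ and $\mu(J)=(1+o(1))\theta/\alpha$. Using
(\ref{constant}), we have
\begin{align*}
\langle F,v-u\rangle&\leq4\sigma\theta+O(1/p)=o(c\theta^2),\\
\Lambda(f,v,u)&=\mu(J)\,\Lambda(f,v,1_{S'})=(1+o(1))c\theta^2,\\
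\Lambda(f,u,u)&=\mu(J)^2\Lambda(f,1_{S'},1_{S'})=(1+o(1))c\theta^2,\\
\Lambda(v,u,u)&\leq\theta\mu(J)^2=o(c\theta^2),\\
\Lambda(u)&=\Lambda(1_{S'})\Lambda(1_J)\geq(1/2-o(1))c\theta^2,
\end{align*}
and $\Lambda(v,v,u)\geq0$. The function $f+v-u$ takes values in $[0,1]$ and has mean
at least $\alpha$. So Lemma \ref{minimal} and (\ref{expand}) give
$$
\Psi(v)\ \geq\ (6-3+1/2-o(1))c\theta^2\ =\ (7/2-o(1))c\theta^2 .
$$

The gradient of $\Psi$ at $v$ is $U=6f\circ v+3v\circ v\geq0$. Suppose that $x\in H$
and $v(x)<1$. Moving mass to $x$ cannot decrease $\Psi$, so $U(x)\geq U(x')$ for
every $x'$ in the support of $v$. Thus
\begin{equation}\label{seven}
U(x)\ \geq\ \langle U,v\rangle/\theta\ \geq\ 2\Psi(v)/\theta\ \geq\ (7-o(1))c\theta .
\end{equation}
On the other hand, the mean of $U$ on $S$ is
$$
\big(6\langle F,v\rangle+3\Lambda(f,v,v)\big)/\alpha\ =\ (6+o(1))c\theta .
$$
By Markov's inequality, $U\leq6.5c\theta$ on a proportion at least $1/13-o(1)$
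of $S$.

By Lemma \ref{sampling} with $\delta=\theta$, the function $U$ is within $c\theta/10$
of a smooth function, outside a set $Z$ of negligible density. Let $B_3$ be an
admissible Bohr set witnessing this smoothness, and put
$$
S_0=\{x\in S\setminus Z:\ U(x)\leq6.5c\theta\},\qquad Y=\{v=1\}\cup Z .
$$
These sets have the required sizes. On $(S_0+B_3)\setminus Z$ we have
$U\leq6.8c\theta$, so by (\ref{seven}) every point of $H$ in this set has
$v=1$.\done

We can now prove (\ref{goal}). Choose $B,B'$ as in (\ref{regular}) with
$B+B+B'\subseteq B_2\cap B_3$. If $z+B$ meets $S_0$, then
$z+B+B'\subseteq S_0+B_3$, and so $H\cap(z+B+B')\subseteq Y$. Apply Lemma
\ref{riesz} with $A=k^{-1+3\eps}$ and $t=\lambda+6/p$, recalling that $F\leq t$ on
$S$. For every good $z$ we get
$$
\Delta\,|S_0\cap(z+B)|\ \leq\ 4\,|Y\cap(z+B+B')|+k^{-20}|B+B'|;
$$
this is trivial if $z+B$ misses $S_0$. Sum over the good $z$ and use
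$|B+B'|\leq2|B|$. The result is
$$
\Delta\big(\alpha/20-k^{-2\eps+o(1)}\big)\ \leq\ 16\theta+2k^{-20}.
$$
Since $\alpha\gtrsim1$, we obtain $\Delta\lesssim\theta=k^{-2+5\eps}$. This is
(\ref{goal}), and Theorem \ref{main} follows.\done

\end{document}
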